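\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A Direct Injection for the Rank\\[4pt] of Strongly Unimodal Sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm
\noindent{\bf Abstract.}
Let $u(m,n)$ count the strongly unimodal sequences of weight $n$ and rank $m$. Zang proved that $u(m,n)\ge u(m+1,n)$ for $m\ge0$, with strict inequality when $n\ge\max\{6,\binom{m+2}{2}\}$. We give a short proof of the full theorem by a single injection, which acts on the sequences themselves and is the same for every $m\ge0$. The proof uses no generating functions, no auxiliary families of partitions and no earlier results.

\section{Introduction}

A sequence of positive integers is \emph{strongly unimodal} if it increases strictly up to its largest term, the \emph{peak}, and decreases strictly afterwards. We number its terms outwards from the peak $p$ and write
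\begin{equation}\label{eq-sigma}
\sigma=(a_i,\ldots,a_1,\;p,\;b_1,\ldots,b_j),
\end{equation}
where $i,j\ge0$, $p>a_1>\cdots>a_i\ge1$ and $p>b_1>\cdots>b_j\ge1$. The \emph{weight} of $\sigma$ is the sum of its terms, and its \emph{rank} is $j-i$. Let $S(m,n)$ be the set of such sequences with rank $m$ and weight $n$, and put $u(m,n)=\#S(m,n)$. Reading a sequence backwards shows that $u(-m,n)=u(m,n)$.

Andrews \cite{Andrews} connected these sequences with mock theta functions, and Bryson, Ono, Pitman and Rhoades \cite{BOPR} obtained mock and quantum modular forms from the generating function of their rank. Bringmann, Jennings-Shaffer, Mahlburg and Rhoades \cite{BJMR} conjectured a strict log-concavity property of $u(m,n)$ in $m$. Their asymptotic formulas give $u(m,n)>u(m+1,n)$ when $m\ge0$ is fixed and $n$ is large. Zang settled the unimodality for every $n$.

\begin{thm}[{\cite[Theorem 1.3]{Zang}}]\label{thm-main}
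For all $m,n\ge0$,
\begin{equation}\label{eq-main}
u(m,n)\ge u(m+1,n).
\end{equation}
The inequality is strict whenever $n\ge\max\{6,\binom{m+2}{2}\}$.
\end{thm}

Zang's proof, the only one we know of, has two stages. A computation with Gaussian polynomials first identifies $u(m,n)$ with the number of partitions that satisfy certain conditions on the rank and the rank-set. These partitions are then encoded by $m$-Durfee rectangle symbols and compared through an injection in two pieces for $m\ge1$, and through a different injection in three pieces for $m=0$. More recently, Qu and Zang \cite{QZ} treated sequences with odd terms, again by passing to partitions, and Zhou \cite{Zhou} proved analogous inequalities for concave compositions by means of difference systems.

In this paper we work with the sequences directly and prove the following.

\begin{thm}\label{thm-inj}
For all $m,n\ge0$ there is an explicit injection
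\[
\Phi\colon S(m+1,n)\longrightarrow S(m,n).
\]
If a sequence in its image has at most one term before the peak and at least one term after it, then the peak exceeds the next term by at least $m+2$.
\end{thm}

The first assertion gives \eqref{eq-main}. The second lets us write down sequences outside the image, which gives the strict inequality.

The map $\Phi$ combines two known devices. One is to raise one row of a two-rowed array while lowering the other. It is familiar from combinatorial proofs of Jacobi's triple product identity such as Wright's \cite{Wright}, and it is applied to Frobenius symbols in \cite[Lemma 3.4]{QZ}. The other is to exchange initial segments of two rows at an extremal index, as in Butler's proof of the $q$-log-concavity of Gaussian polynomials \cite{Butler}. Zang's map $\psi_3$ for $m=0$ \cite[Lemma 3.3]{Zang} is an exchange of this kind on Durfee symbols, and it is the closest predecessor of our construction. Our contribution is to apply both devices to the two sides of the peak and to let the peak absorb the change in weight. This removes both the passage to partitions and the separate construction for $m=0$.

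In Section \ref{sec-inj} we construct $\Phi$ and prove Theorem \ref{thm-inj}. Theorem \ref{thm-main} is deduced in Section \ref{sec-uni}, and Section \ref{sec-rem} contains two remarks.

\section{The injection from $S(m+1,n)$ into $S(m,n)$}\label{sec-inj}

This section proves Theorem \ref{thm-inj}. We first define a map $T$ that lowers the rank by one, and then restore the weight at the peak.

Let $\sigma\in S(m+1,n)$ be written as in \eqref{eq-sigma}, so that $j=i+m+1$. Set $a_0=b_0=p$ and $a_{i+1}=0$. Let $k$ be the least index in $\{0,1,\ldots,i\}$ with
\begin{equation}\label{eq-k}
b_k\ge a_{k+1}+2.
\end{equation}
Such an index exists, since $b_i>b_{i+1}\ge1$ gives $b_i\ge a_{i+1}+2$. Define
\begin{equation}\label{eq-T}
\begin{split}
T(\sigma)=(a_{i+1}+1,\ldots,a_{k+1}+1,\ \ &b_k,\ldots,b_1,\,p,\,a_1,\ldots,a_k,\\
&b_{k+1}-1,\ldots,b_j-1).
\end{split}
\end{equation}
In words, we put a $0$ in front of $\sigma$ and reverse the $2k+1$ terms centred at the peak. We then add $1$ to every term to the left of this block and subtract $1$ from every term to its right. Thus $T(\sigma)$ begins with $1$ and ends with $b_j-1\ge0$. It has $i+1$ terms before $p$ and $j$ terms after $p$, and its sum is
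\[
n+(i+1-k)-(j-k)=n-m.
\]

\begin{lem}\label{lem-T}
The sequence $T(\sigma)$ increases strictly up to $p$ and decreases strictly afterwards, and it determines $\sigma$.
\end{lem}

\begin{proof}
For the first claim, only the two ends of the reversed block need checking. At the left end, $a_{k+1}+1<b_k$ by \eqref{eq-k}. At the right end we need $a_k>b_{k+1}-1$. This is clear if $k=0$. If $k\ge1$, then \eqref{eq-k} fails at $k-1$, so $a_k\ge b_{k-1}-1>b_{k+1}-1$.

For the second claim, write $T(\sigma)=(c_{i+1},\ldots,c_1,p,d_1,\ldots,d_j)$ and $c_0=p$. For $0\le s<k$ we have $c_s=b_s$ and $d_{s+1}=a_{s+1}$, so $c_s<d_{s+1}+2$ by the minimality of $k$. On the other hand,
\[
c_k=b_k\ge b_{k+1}+1=d_{k+1}+2.
\]
Hence $k$ is the least $s\ge0$ with $c_s\ge d_{s+1}+2$. So $T(\sigma)$ determines $k$, and then \eqref{eq-T} determines $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inj}]
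Obtain $\Phi(\sigma)$ from $T(\sigma)$ as follows.
\begin{itemize}
\item[(1)] If the last term of $T(\sigma)$ is positive, add $m$ to the peak.
\item[(2)] If the last term is $0$, delete it together with the initial $1$, and add $m+1$ to the peak.
\end{itemize}
By Lemma \ref{lem-T}, the result is a strongly unimodal sequence of positive integers. In both cases its weight is $n$ and its rank is $j-(i+1)=m$.

The sequence $\Phi(\sigma)$ begins with $1$ in case (1), and with a term larger than $1$ in case (2). It therefore tells us which case occurred, and we can undo that step to recover $T(\sigma)$. By Lemma \ref{lem-T}, $\Phi$ is injective.

Now suppose that $\Phi(\sigma)$ has at most one term before its peak and at least one after it. The term following the peak is $d_1$. In case (1) we must have $i=0$, so $k=0$ and $d_1=b_1-1\le p-2$, while the peak is $p+m$. In case (2) we have $d_1\le p-1$, while the peak is $p+m+1$. Either way the peak is at least $d_1+m+2$.
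\end{proof}

For example, take $m=1$ and $\sigma=(2,7,8,9,7,6,5,3,2)\in S(2,49)$. Then $k=2$, and
\[
T(\sigma)=(1,3,6,7,9,8,7,4,2,1),\qquad
\Phi(\sigma)=(1,3,6,7,10,8,7,4,2,1).
\]
For $m=0$ and $n=8$, the whole map is given by the following table.
\[
\begin{array}{c|c|c|c}
\sigma & k & T(\sigma) & \Phi(\sigma)\\ \hline
(7,1) & 0 & (1,7,0) & (8)\\
(6,2) & 0 & (1,6,1) & (1,6,1)\\
(5,3) & 0 & (1,5,2) & (1,5,2)\\
(1,4,2,1) & 0 & (1,2,4,1,0) & (2,5,1)\\
(2,3,2,1) & 1 & (1,2,3,2,0) & (2,4,2)
\end{array}
\]
The two remaining members of $S(0,8)$ are $(1,4,3)$ and $(3,4,1)$.

\section{The strict unimodality of $u(m,n)$}\label{sec-uni}

We now deduce Zang's theorem by naming one sequence that $\Phi$ misses.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Inequality \eqref{eq-main} holds because $\Phi$ is injective. By Theorem \ref{thm-inj}, it is strict as soon as some $\tau\in S(m,n)$ has at most one term before its peak, and has a peak that exceeds the next term by at most $m+1$.

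If $m\ge1$ and $n\ge\binom{m+2}{2}=\binom m2+2m+1$, write $n=\binom m2+2x+e$ with $e\in\{1,2\}$. Then $x\ge m$, and we may take
\[
\tau=(x+e,\;x,\;m-1,\;m-2,\ldots,1),
\]
which for $m=1$ is just $(x+e,x)$.

If $m=0$ and $n\ge6$, write $n=2x+1+e$ with $e\in\{1,2\}$. Then $x\ge2$, and we may take $\tau=(e,\;x+1,\;x)$.
\end{proof}

\section{Concluding Remarks}\label{sec-rem}

The cases of equality in \eqref{eq-main} can be listed completely. The peak and the later terms of a sequence of rank $m\ge0$ include $m+1$ distinct positive integers, so both sides vanish when $n<\binom{m+2}{2}$. After Section \ref{sec-uni}, only $m=0$ and $1\le n\le5$ remain. There $u(0,n)$ takes the values $1,1,1,2,2$ and $u(1,n)$ takes the values $0,0,1,1,2$. Hence $u(m,n)=u(m+1,n)$ exactly when $n<\binom{m+2}{2}$ or $(m,n)\in\{(0,3),(0,5)\}$.

The construction also shows why $m=0$ is the delicate case. If we always took $k=0$ in \eqref{eq-T}, the term $a_1+1$ could become equal to $p$. For $m\ge1$ this does no harm, because the peak is raised afterwards. For $m=0$ there may be no weight left to raise it with, and reversing the central block prevents the tie at no cost in weight.

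\end{document}
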